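\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}
\title{Points of flag manifolds and diagonals of generalised Grassmannians as zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a point of a generalised flag manifold, or the diagonal of its square, is cut out by a
transversal section of a smooth complex vector bundle.
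For the point we give a complete classification.
For the diagonal we classify the generalised Grassmannians: only the ordinary Grassmannians qualify.
In particular, no Lagrangian Grassmannian other than $\C P^1$ does.
For each higher value of the second Betti number, we decide all but finitely many cases.
\end{abstract}

\maketitle

\section{Introduction}
A submanifold of real codimension $2n$ is called \emph{representable} if it is the zero set of a smooth section,
transversal to the zero section, of a complex vector bundle of rank $n$.
Following Pragacz, Srinivas and Pati \cite{PSP}, we consider a point in a closed connected manifold $X$
and the diagonal in $X\times X$. If the diagonal is representable, then so is a point, by restriction to $X\times\{pt\}$.
The bundle and the section need not be holomorphic, even when $X$ is a complex manifold.

\begin{ex}
On $\C P^n\times \C P^n$, take the bundle whose fibre at $(L,L')$ is $\Hom(L,\C^{n+1}/L')$.
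Its tautological section represents the diagonal.
A hypersurface of $\C P^n$ can behave quite differently. For the quadric $Q_3\subset \C P^4$,
a point is representable but the diagonal is not (\cite{K,PSP}).
\end{ex}

Both spaces in the example are homogeneous, and our subject is the following.
\begin{ques}[\cite{K}]
Let $G$ be a complex, connected, simple Lie group and $P$ a proper parabolic subgroup.
For which $G/P$ is a point (resp. the diagonal) representable?
\end{ques}

For $G$ of type $A$, the diagonal is always representable by a theorem of Fulton \cite[Proposition 7.5]{F}.
It is not representable for odd quadrics of dimension at least three \cite{PSP}.
Kaji and Pragacz \cite{KP} proved that a point of a full flag manifold is representable exactly in types $A$ and $C$.
The closest work to ours is that of Kaji \cite{K}.
He excluded the point for all $G/P$ of exceptional type and for many of types $B$ and $D$.
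In type $C$, the flag manifolds are
\[
X(a_1,\ldots,a_r;m)=Sp(k)/\bigl(U(a_1)\times\cdots\times U(a_r)\times Sp(m)\bigr),
\qquad a=\sum_j a_j,\quad k=a+m,
\]
where $a_j\ge 1$, $m\ge0$, and $r$ is the second Betti number.
Kaji showed that the diagonal is representable when all $a_j=1$.
His main theorem concerns the Lagrangian Grassmannian $X(k;0)=Sp(k)/U(k)$:
a point is always representable, while the diagonal is not if $k\equiv 2 \bmod 4$.

Our main result removes this congruence condition, and it covers every generalised Grassmannian.
Throughout, we count $B_2$ as type $C$ and $D_3$ as type $A$.
\begin{thm}[Theorem \ref{main}, Corollary \ref{maximal}]
The diagonal of the Grassmannian of isotropic $a$-planes in the symplectic space $\C^{2k}$
is not representable for any $2\le a\le k$.
When $P$ is maximal, the diagonal of $G/P$ is representable if and only if
$G$ is of type $A$, or $G$ is of type $C_k$ and $G/P=\C P^{2k-1}$.
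\end{thm}

For the point, we solve the problem for all $P$. There is one sporadic case.
\begin{thm}[Theorem \ref{point}, Corollary \ref{nonAC}]
A point of $G/P$ is representable if and only if $G$ is of type $A$ or $C$,
or $G$ is of type $D_5$ and $G/P$ is the quadric $Q_8$.
Outside types $A$ and $C$, the diagonal is never representable.
\end{thm}

This leaves the diagonal in type $C$ with $r\ge2$. We expect it to be representable only in Kaji's case
$a_1=\cdots=a_r=1$. We do not prove this in full, but we show that there are at most finitely many exceptions for each $r$.
\begin{thm}[Theorem \ref{finite}]
If some $a_j\ge 2$ and the diagonal of $X(a_1,\ldots,a_r;m)$ is representable, then
$r\ge 2$, $m<2^{a-2}$, and $a_j<2^{2^{r+1}}$ for all $j$.
\end{thm}

The obstructions for the diagonal of the odd quadrics in \cite{PSP} and of $Sp(k)/U(k)$ in \cite{K} come from Steenrod squares.
Ours comes from derivations. The mod $2$ cohomology of a symplectic flag manifold is obtained from that of a
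type $A$ flag manifold by adjoining square roots, and one can differentiate with respect to them.
This gives differential equations for the Chern polynomial of any bundle on $X\times X$, and we show that they
prevent its constant term from being the class of the diagonal.

All algebras below are commutative, and tensor products of $\F$-algebras are taken over $\F$.
A polynomial in $T$ is called \emph{even} if it is a polynomial in $T^2$.

\section{Criteria for representability}
The top Chern class of a representing bundle is, up to sign, the class of the submanifold.
For a point, this condition is also sufficient.
\begin{lem}[{\cite[Remark 6]{PSP}, \cite[Lemma 2.2]{K}}]\label{euler}
A point in a closed connected oriented $2n$-manifold is representable if and only if
some complex bundle of rank $n$ has Euler number $\pm1$.
\end{lem}

For the diagonal we need a finer test. Let $X$ be a closed connected $2n$-manifold, let $A=H^*(X;\F)$,
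and let $\Delta\in A\otimes A$ be the class of the diagonal.
We say that $X$ is \emph{obstructed} if no complex bundle $\xi\to X\times X$ of rank $n$ has
$c_n(\xi)\equiv\Delta \bmod 2$. The diagonal of an obstructed manifold is not representable.
For a rank $n$ bundle $\xi$, put
\[
\Phi(t)=t^n+c_1(\xi)t^{n-1}+\cdots+c_n(\xi)\in (A\otimes A)[t].
\]
Given $A$-algebras $R_1$ and $R_2$, we keep the names $\Delta$ and $\Phi$ for the images over $R=R_1\otimes R_2$.
Derivations of $R$ act coefficientwise on $R[t]$ and on $R((t^{-1}))$. Monic polynomials are invertible in the latter ring.

\begin{lem}\label{key}
\begin{enumerate}
\item Let $\theta=\sum_{i\ge0} t^i\theta_i$ be a finite sum, where the $\theta_i$ are $R_2$-linear derivations of $R$.
If $\Phi(0)=\Delta$ and $\theta\Phi/\Phi\in R[t]$, then $\theta_0(c\otimes 1)\,\Delta=0$ in $R$ for all $c\in A$.
\item Suppose that $R_1$ is a free $A$-module and that $\rho:R_1\to R_2$ is a map of $A$-algebras.
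If $x\in R_1$ and $(x\otimes 1)\Delta=0$ in $R$, then $\rho(x)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Setting $t=0$ gives $\theta_0\Delta\in R\Delta$. The element $e=c\otimes1+1\otimes c$ satisfies $e\Delta=0$.
Applying $\theta_0$, we get $\theta_0(c\otimes1)\Delta=e\,\theta_0\Delta=0$.

(2) By expanding $x$ in an $A$-basis, we may assume $R_1=A$. Then $(1\otimes\rho(x))\Delta=(x\otimes1)\Delta=0$.
Integration over the first factor sends $\Delta$ to $1$, so $\rho(x)=0$.
\end{proof}

To control arbitrary bundles on a flag manifold, we use the following fact (see \cite{Pi}).
\emph{If $G$ is simply-connected, then $K^0(G/P)$ is additively generated by the homogeneous bundles,
that is, those associated with representations of $P$.}
Since $G/P$ has cells only in even dimensions, $K^0(G/P\times G/P)$ is generated by their external products.

\section{Points in flag manifolds}
\begin{thm}\label{point}
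A point of $G/P$ is representable if and only if $G$ is of type $A$ or $C$,
or $G$ is of type $D_5$ and $G/P=Q_8$.
\end{thm}

For the spin groups, we use Grothendieck's idea of bounding characteristic numbers by means of torsors (see \cite{T}).
The indexes of the resulting twisted flag varieties are studied in depth in \cite{DKM,KM}.
We need only their parity, which is standard, and we include the argument.

\begin{lem}\label{spin}
Let $G=Spin(N,\C)$ with $N\ge7$. If $N=10$, assume that $G/P$ is not the quadric.
Then every integral polynomial in Chern classes of complex bundles on $G/P$ has even degree.
\end{lem}
\begin{proof}
For $\Omega\subset \F^d$, let $q_\Omega$ be the diagonal quadratic form over $L=\C(y_1,\ldots,y_d)$ whose entries
are the square-free monomials $y^e$ with $e\in\Omega$. Comparing leading monomials shows that $q_\Omega$ is anisotropic.
Call $\Omega$ admissible if $q_\Omega$ has trivial determinant and trivial Hasse invariant.
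An affine $3$-space is admissible, since its form is similar to a $3$-fold Pfister form.
Because $\langle y,y\rangle\simeq\langle1,1\rangle$ over $L$, symmetric differences of admissible sets are admissible.
So is a set obtained from an admissible one by adding or removing $0$.

Starting with an affine $3$-space and enlarging $d$ as needed, take successive symmetric differences
with affine $3$-spaces that meet the given set in two points or in one. These steps add $4$ or $6$ to the size,
so we obtain the size $8$ and all even sizes $\ge12$. Translates of these sets are admissible too.
Removing or adding $0$ therefore gives all odd sizes $\ge7$.
For $N\ne10$, let $q=q_\Omega$ with $\Omega$ admissible of size $N$.
For $N=10$, let $q=q_\Omega\perp\langle1,1\rangle$ with $\Omega$ admissible of size $8$.

The form $q$ comes from a $G$-torsor $\mathcal E$ over $L$ (\cite[III.3.2]{S}).
By Springer's theorem (\cite[VII.2.7]{L}), its Witt index does not change in extensions of odd degree.
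This index is $0$ for $N\ne10$ and $1$ for $N=10$.
A point of $\mathcal E/P$ over an extension of $L$ gives a non-zero totally isotropic subspace, of dimension at least two
if $N=10$. Hence all closed points of $\mathcal E/P$ have even degree.
Each representation of $P$ defines a vector bundle on $\mathcal E/P$, which becomes the corresponding homogeneous bundle
over the algebraic closure of $L$. Thus the numbers in question are degrees of zero-cycles on $\mathcal E/P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Necessity follows from Lemma \ref{spin} in types $B$ and $D$, and from \cite[Theorem 3.3]{K} in the exceptional types.
Type $A$ is covered by \cite{F}.

On $X(a_1,\ldots,a_r;m)$, let $U_j$ be the tautological bundle of rank $a_j$, and let $U=\bigoplus_j U_j$. Consider
\[
(U^*)^{\oplus 2m}\ \oplus\ \bigl(U^*\oplus\Lambda^2U^*\bigr)\ \oplus\ \bigoplus_{j}(U_j^*)^{\oplus(a_{j+1}+\cdots+a_r)}.
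\]
The last summand has Euler number $\pm1$ on the fibres of the type $A$ flag bundle $X(a_1,\ldots,a_r;m)\to X(a;m)$.
On the base, a generic section of the first summand cuts out $X(a;0)$.
There the middle summand has Euler number $\pm1$, by \cite[Lemma 4.4]{K}. So Lemma \ref{euler} applies.

For $Q_8$ we use a spinor bundle (cf. \cite{O}). Write $\C^{10}=W\oplus W^*$, where $W$ has a basis $e_1,\ldots,e_5$.
A vector $v=(u,\alpha)$ acts on $\Lambda^*W$ by $v\psi=u\wedge\psi+\iota_\alpha\psi$.
If $v\neq0$ is isotropic, then $v\cdot\Lambda^{\mathrm{even}}W$ has dimension $8$.
Hence the spaces $\Hom(\C v,\,v\cdot\Lambda^{\mathrm{even}}W)$ form a rank $8$ bundle on $Q_8$.
Take $\psi=1+e_1\wedge e_2\wedge e_3\wedge e_4$ and the section $v\mapsto v\psi$.
The linear equation $v\psi=0$ says that $u=0$ and $\alpha\in\C e_5^*$. The zero scheme is therefore one reduced point.
\end{proof}

\begin{cor}\label{nonAC}
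If $G$ is not of type $A$ or $C$, the diagonal of $G/P$ is not representable.
\end{cor}
\begin{proof}
Only $Q_8$ remains. Let $\mathcal C\subset H^*(Q_8;\Z)$ be the subring generated by all Chern classes.
Chern classes of external products lie in $\mathcal C\otimes \mathcal C$, so the same holds for all bundles on $Q_8\times Q_8$.
The class of the diagonal acts as the identity correspondence. If it lay in $\mathcal C\otimes\mathcal C$, we would
have $\mathcal C=H^*(Q_8;\Z)$.
But the class of a line restricts to the class of a point on the hyperplane section $Q_7$,
which contradicts Lemma \ref{spin} for $N=9$.
\end{proof}

\section{Symplectic flag manifolds}
In this section $X=X(a_1,\ldots,a_r;m)$ and $A=H^*(X;\F)$.
The diffeomorphism type of $X$ does not depend on the order of the $a_j$.
Put $f_j(T)=\sum_i c_i(U_j)T^{a_j-i}\in A[T]$. A prime marks an object that comes from the second factor of a product.

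Let $C$ be the $\F$-algebra generated by the coefficients of monic polynomials $F_1,\ldots,F_r,g$ of degrees
$a_1,\ldots,a_r,m$, subject to
\[
F_1\cdots F_r\,g=T^k .
\]
Up to grading, this is the mod $2$ cohomology of a flag manifold of type $A$.
By Borel's presentation \cite{B}, the algebra $A$ is obtained from $C$ by adjoining a square root
of each non-leading coefficient of $F_1,\ldots,F_r$. These square roots are the classes $c_i(U_j)$, so that $f_j(T)^2=F_j(T^2)$.
In particular, the square-free monomials in the $c_i(U_j)$ form a $C$-basis of $A$, and each $\partial/\partial c_i(U_j)$
is a well-defined $C$-linear derivation of $A$.

The diagonal class $\Delta_C\in C\otimes C$ is the top Chern class of Fulton's bundle \cite{F}, which is a product of resultants:
\begin{equation}\label{deltaC}
\Delta_C=\prod_{j=1}^r \Res\bigl(F_j,\ T^k/(F'_1\cdots F'_j)\bigr).
\end{equation}
The diagonal class of $X$ is
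\begin{equation}\label{deltaA}
\Delta=\Delta_C\prod_{j=1}^r\prod_{i=1}^{a_j}\bigl(c_i(U_j)\otimes1+1\otimes c_i(U_j)\bigr).
\end{equation}
Indeed, the right side is killed by $c\otimes1+1\otimes c$ for all generators $c$ of $A$, so it is a multiple of $\Delta$
by Poincar\'e duality. It is non-zero, and it has the same degree as $\Delta$.

We compute symmetric functions of the roots of a monic polynomial in any free extension over which it splits.
For a subset $J$ of a family $(x_i)$, we write $x_J=\sum_{i\in J}x_i$.
If the family consists of the roots of several polynomials, a function of $J$ is called \emph{symmetric} when it depends only on
how many roots of each polynomial belong to $J$.

\begin{lem}\label{split}
Let $(x_i)$ be the $2a$ roots of $f_1,\ldots,f_r,f_1',\ldots,f_r'$. For any bundle $\xi\to X\times X$, there is a
symmetric function $J\mapsto n_J\in\Z$ such that
\[
\Phi(t)=\prod_J(t+x_J)^{n_J}.
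\]
\end{lem}
\begin{proof}
The representation ring of $Sp(m)$ is generated by the exterior powers of the standard representation.
The corresponding bundle equals $2k-\sum_j(U_j+U_j^*)$ in $K^0(X)$.
Hence the class of $\xi$ is associated with a virtual representation of $\prod_jU(a_j)\times\prod_jU(a_j)$.
Let $n_J$ be the total multiplicity of its weights congruent to $x_J$ modulo $2$.
\end{proof}

We apply Lemma \ref{key} in two ways. First, we make two roots of $f_1'$ equal.

\begin{prop}\label{large}
The manifold $X$ is obstructed in each of the following cases:
\begin{enumerate}
\item $a_1\ge2$ and $m\ge 2^{a-2}$;
\item $r=1$ and $a=2$ or $3$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\Phi(0)=\Delta$. Let $M=2\lfloor m/2\rfloor+2$ and $R_2=\F[w]/(w^M)$.
Since $T^2+w^2$ divides $T^{m+2}$ over $R_2$, we can make $R_2$ an $A$-algebra by
\[
f_1\mapsto (T^2+w)T^{a_1-2},\qquad f_j\mapsto T^{a_j}\quad(j>1).
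\]
The roots from the second factor become $\sqrt w,\sqrt w,0,\ldots,0$.
In Lemma \ref{split}, the sets $J$ containing exactly one copy of $\sqrt w$ come in pairs. A pair contributes a power of
$t^2+x_I^2+w$, where $I$ is a set of roots from the first factor.
The product of these contributions is killed by all $R_2$-linear derivations, since they kill squares.
So for any $R_1$ and $\theta$ as in Lemma \ref{key}, we have $\theta\Phi/\Phi=\theta\Phi_1/\Phi_1$, where
$\Phi_1=\prod_I(t+x_I)^{\nu_I}$ involves only the first factor and $\nu_I$ is symmetric.

Take $R_1=H^*(X(2,1,\ldots,1;m);\F)$, with $a-2$ ones. It is free over $A$.
Over $R_1$, the polynomial $f_1$ has a factor $Q=T^2+q_1T+q_2$, and $f_1\cdots f_r=Q\prod_{i=1}^{a-2}(T+z_i)$.
The factors of $\Phi_1$ are of the forms $t+z_I$, $t+q_1+z_I$ and $Q(t+z_I)$. Thus
\[
\theta=\Bigl(\prod_{I\subset\{1,\ldots,a-2\}}Q(t+z_I)\Bigr)\frac{\partial}{\partial q_2}
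\]
satisfies $\theta\Phi/\Phi\in R[t]$, and $\theta_0(c_2(U_1))=\prod_IQ(z_I)$.
Define $\rho:R_1\to R_2$ by $q_2\mapsto w$ and $q_1,z_i\mapsto0$.
The two parts of Lemma \ref{key} give $w^{2^{a-2}}=0$ in $R_2$. This is false if $m\ge2^{a-2}$ or $a=2$.

For $r=1$ and $a=3$, take $R_1=A$ and write $c_i=c_i(U_1)$. Put $Q=t^2+c_1t+c_2$.
Then $\Phi_1$ is a product of powers of
\[
t,\qquad \prod_i(t+x_i)=tQ+c_3,\qquad \prod_{i<j}(t+x_i+x_j)=(t+c_1)Q+c_3,\qquad t+c_1.
\]
The operator $\theta=Q\,\partial/\partial c_2+c_3\,\partial/\partial c_3$ kills the first and the last, and fixes the other two.
Since $\theta_0(c_2)=c_2$, Lemma \ref{key} gives $w=0$, which is false.
\end{proof}

Next, we make two roots of $f_1$ equal. To keep the denominator of $\theta\Phi/\Phi$ small, we arrange that most of the
other squared roots occur in pairs.
Fix an $\F$-algebra $\B$ and elements $s_1,\ldots,s_l\in\B$.
Call a monic polynomial over $\B$ \emph{tame} if it becomes even when multiplied by some product of the polynomials
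$T$ and $T+s_i$. Put
\[
D(T)=\prod_{I\subset\{1,\ldots,l\}}(T+s_I).
\]
This polynomial is monic of degree $2^l$.

\begin{lem}\label{tame}
Let $(y_i)$ be the roots of finitely many tame polynomials, and let $J\mapsto\nu_J\in\F$ be symmetric. Then
$D(T)\sum_J \nu_J/(T+y_J)$ is a polynomial.
\end{lem}
\begin{proof}
In the ring of divided power series in a variable $\tau$, put $e(y)=\sum_{i\ge0} y^i\tau^{[i]}$.
Then $e(y+z)=e(y)e(z)$, and so $e(y)^2=1$.
For a monic polynomial $F$, let $\Lambda_F=\prod_y(1+u\,e(y))$, where $y$ runs over its roots and $u$ is a variable.
This expression depends only on the coefficients of $F$, and it is multiplicative in $F$.
The roots of an even polynomial of degree $2b$ can be chosen in equal pairs, so it has $\Lambda_F=(1+u^2)^b$.

For a tame $F$, it follows that $\Lambda_F$ is a power of $1+u^2$ divided by factors $1+u$ and $1+u\,e(s_i)$.
Thus its coefficients with respect to $u$ lie in the $\F$-span of the $e(s_I)$, which is a ring.
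By symmetry, $\sum_J\nu_Je(y_J)$ is a sum of products of such coefficients. Hence it equals $\sum_I\mu_Ie(s_I)$ for some
$\mu_I\in\F$. This means that $\sum_J\nu_Jy_J^i=\sum_I\mu_Is_I^i$ for all $i\ge0$, that is,
\[
\sum_J\frac{\nu_J}{T+y_J}=\sum_I\frac{\mu_I}{T+s_I}. \qedhere
\]
\end{proof}

\begin{prop}\label{criterion}
Let $\B_1,\B_2$ be $C$-algebras and $\B=\B_1\otimes\B_2$.
Suppose that all $F_j$ and $F_j'$ are tame with respect to $s_1,\ldots,s_l\in\B$, and that
$F_1$ has a monic even divisor $p\in\B_1[T]$ of positive degree.
If $p$ does not divide $\Delta_C\,D(T)$ in $\B[T]$, then $X$ is obstructed.
In particular, $X$ is obstructed if $\Delta_C\ne0$ in $\B$ and $2^l<\deg p$.
\end{prop}
\begin{proof}
Suppose that $\Phi(0)=\Delta$. Over $\B_1[w]/(p(w))$ we have $F_1=(T^2+w^2)\hat F$.
The polynomial $\hat F$ is tame, and its coefficients are polynomials in $w^2$ over $\B_1$.
Form $R_1$ by adjoining to $\B_1[w]/(p(w))$ square roots of the non-leading coefficients of $\hat F,F_2,\ldots,F_r$.
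They are the coefficients of monic polynomials $\hat f,f_2,\ldots,f_r$.
Setting $f_1=(T^2+w)\hat f$ makes $R_1$ an $A$-algebra. Let $R_2=A\otimes_C\B_2$.
The relations of $R_1$ over $\B_1$ involve only squares of the generators. So there is a $\B_1$-linear derivation $\partial$ of $R_1$
with $\partial w=1$ which kills the adjoined square roots. Note that $\partial c_2(U_1)=1$.

Two roots of $f_1$ are now equal to $\sqrt w$. Pairing the sets which contain exactly one of them, we get from Lemma \ref{split}
\[
\Phi=\Phi_0\prod_J(t^2+w+x_J^2)^{\nu_J}.
\]
Here $J$ runs over the sets of the other $2a-2$ roots, $\nu_J$ is symmetric, and $\Phi_0$ involves only those roots.
Hence $\partial\Phi_0=0$ and
\[
\frac{\partial\Phi}{\Phi}=\sum_J\frac{\nu_J}{t^2+w+x_J^2}.
\]
The $x_i^2$ are the roots of the tame polynomials $\hat F,F_2,\ldots,F_r,F_1',\ldots,F_r'$.
By Lemma \ref{tame}, the operator $\theta=D(t^2+w)\,\partial$ satisfies $\theta\Phi/\Phi\in R[t]$.
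Lemma \ref{key} (1) now gives $D(w)\Delta=0$ in $R$.

The square-free monomials in the $1\otimes c_i(U_j)$ form a basis of $R$ over $R_1\otimes\B_2$.
Taking the coefficient of the highest one and using \eqref{deltaA}, we obtain $D(w)\Delta_C=0$ in $R_1\otimes\B_2$.
This ring is free over $\B[w]/(p(w))$, so $p$ divides $\Delta_CD(T)$.
\end{proof}

\begin{ex}\label{lagrangian}
Let $r=1$. Take $\B_1=\F$, $\B_2=C$ and $p=T^{2\lfloor a/2\rfloor}$.
Then $F_1=T^a$, and $\Delta_C$ maps to the non-zero top class of $C$.
If $m=0$, then $F_1'=T^a$ and we can take $l=0$. Hence \emph{$Sp(k)/U(k)$ is obstructed for all $k\ge2$.}
If $m=1$, then $F_1'\cdot(T+s_1)=T^k$ for some $s_1\in C$, and we can take $l=1$. Hence $X(a;1)$ is obstructed for $a\ge4$.
\end{ex}

\section{Grassmannian manifolds}
\begin{thm}\label{main}
The isotropic Grassmannian $X(a;m)$ is obstructed for all $a\ge2$ and $m\ge0$.
\end{thm}

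Here $r=1$, and $C$ is the mod $2$ cohomology of the ordinary Grassmannian of $a$-planes in $\C^k$. We write $F=F_1$.
In view of Proposition \ref{criterion}, we want to pair almost all the roots of $F$ and of $F'$ without killing $\Delta_C$.
This takes two lemmas.

Let $V$ denote the Vandermonde determinant. For an $a$-element set $S\subset\{0,\ldots,k-1\}$, let $\sigma_S\in C$ be the Schur
polynomial $\det(y_j^{\,i})_{i\in S,\,1\le j\le a}/V(y)$ in the roots of $F$. By the duality of Schubert classes,
\begin{equation}\label{schubert}
\Delta_C=\sum_S\sigma_S\otimes\sigma_{S^\vee},\qquad S^\vee=\{k-1-i\mid i\in S\}.
\end{equation}
Let $\kappa$ be even, with $2b\le\kappa\le k$ and $2b+l=a$. Define $\B(\kappa,b,l)$ to be the $\F$-algebra generated by
$s_1,\ldots,s_l$ and the coefficients of $p=\prod_{j=1}^b(T^2+v_j)$, subject to
\[
p\mid T^\kappa,\qquad p\prod_{i=1}^l(T+s_i)\ \Big|\ T^k .
\]
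It is a $C$-algebra via $F\mapsto p\prod_i(T+s_i)$. Put $e_1=v_1+\cdots+v_b$.

This algebra is obtained from the cohomology of the Grassmannian of $b$-planes in $\C^{\kappa/2}$ by adjoining $l$ successive roots
of $T^k/p$. Taking the iterated residue in the $s_i$ and then integrating over the Grassmannian gives a linear functional $\int$
on $\B(\kappa,b,l)$. By the usual Gysin formula (see \cite{DP}), $\int\varphi$ is the coefficient of
$\prod_jv_j^{\kappa/2-1}\prod_is_i^{k-1}$ in
\[
\varphi\cdot V(v)\prod_jv_j^{b-j}\cdot V(s)\prod_ip(s_i).
\]
For $I=\{i_1<\cdots<i_l\}\subset\{0,\ldots,k-1\}$, put $\int_I\varphi=\int\varphi\prod_\mu s_\mu^{k-1-i_\mu}$.

\begin{lem}\label{pairs}
If $I\not\subset S$, then $\int_I\sigma_S=\int_Ie_1\sigma_S=0$. If $I\subset S$, then modulo $2$:
\begin{enumerate}
\item $\int_I\sigma_S$ counts the partitions of $S\setminus I$ into pairs of sum $\kappa-1$;
\item $\int_Ie_1\sigma_S$ counts the partitions of $S\setminus I$ into one pair of sum $\kappa-3$ and $b-1$ pairs of sum $\kappa-1$.
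\end{enumerate}
\end{lem}
\begin{proof}
We compute over $\Z$, substituting $y=(\eta_1,-\eta_1,\ldots,\eta_b,-\eta_b,s_1,\ldots,s_l)$ with $v_j=\eta_j^2$. Then
\[
V(y)=\pm\prod_j(2\eta_j)\cdot V(v)^2\,V(s)\prod_{i,j}(s_i^2-v_j).
\]
The minor of $(y_j^{\,i})$ on the exponents $\alpha,\beta$ and the variables $\eta,-\eta$ is $\pm2\eta^{\alpha+\beta}$
if $\alpha+\beta$ is odd, and zero otherwise. Laplace expansion therefore gives
\[
\sigma_S\,V(v)^2\,V(s)\prod_{i,j}(s_i^2-v_j)=\sum\pm\prod_jv_j^{(\alpha_j+\beta_j-1)/2}\prod_is_i^{\gamma_i}.
\]
The sum is over the decompositions of $S$ into a sequence of $b$ pairs $\{\alpha_j,\beta_j\}$ of odd sum and a sequence of $l$
elements $\gamma_i$. Permuting the pairs does not change the sign.
For $\psi$ symmetric in $v$, the coefficient of $\prod_j v_j^{\kappa/2-1}$ in $\psi V(v)^2$ is $\pm b!$ times its
coefficient in $\psi V(v)\prod_jv_j^{b-j}$. On the other hand, each partition in (1) or (2) contributes $b!$ equal terms,
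one for each ordering of its pairs. We divide by $b!$ and reduce modulo $2$.
\end{proof}

\begin{lem}\label{paths}
Let $\kappa_1,\kappa_2\in[0,k]$ be even, with $d=2k-\kappa_1-\kappa_2>0$, and let $1\le a\le k$.
There are $b_i,l_i$ with $2b_i\le\kappa_i$, $2b_i+l_i=a$ and $l_1+l_2\le d$ such that
$\Delta_C\ne0$ in $\B(\kappa_1,b_1,l_1)\otimes\B(\kappa_2,b_2,l_2)$.
\end{lem}
\begin{proof}
Join two elements of $\{0,\ldots,k-1\}$ by a red edge if their sum is $\kappa_1-1$, and by a blue edge if their sum is
$2k-1-\kappa_2=\kappa_1-1+d$. There are $\kappa_1/2$ red edges and $\kappa_2/2$ blue edges, and each vertex meets at most one edge of
each colour. There is no cycle: adding its vertices along the red edges and along the blue edges would give different sums.
So the graph is a disjoint union of $k-(\kappa_1+\kappa_2)/2=d/2$ paths.

Choose a set $S$ of $a$ vertices consisting of some whole paths and an initial segment of another.
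Let $I_1$ (resp. $I_2$) be the set of its vertices which lie on no red (resp. blue) edge inside $S$.
Put $l_i=|I_i|$ and $b_i=(a-l_i)/2$.
Then $l_1+l_2$ is twice the number of components of $S$, so it is at most $d$.

By \eqref{schubert} and Lemma \ref{pairs}, the value of $\int_{I_1}\otimes\int_{I_2^\vee}$ on $\Delta_C$ counts the
$a$-element sets $S'\supset I_1\cup I_2$ for which $S'\setminus I_1$ is a union of red edges and $S'\setminus I_2$ is a union of
blue edges. The set $S$ is one of them. For any such $S'$, the symmetric difference of $S$ and $S'$ is both a union of red edges and a
union of blue edges. As there are no cycles, it is empty. So the value is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{large} (2) and Example \ref{lagrangian}, we may assume $a\ge4$ and $m\ge2$.
Take $\kappa_1=\kappa=2\lfloor k/2\rfloor$ and $\kappa_2=2k-2-\kappa$. Then $d=2$ and $\kappa\ge6$.
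Red edges have sum $\kappa-1$ and blue edges have sum $\kappa+1$. The graph in Lemma \ref{paths} is the single path
\[
0,\ \kappa-1,\ 2,\ \kappa-3,\ 4,\ \ldots,
\]
which starts with a red edge. Its first $a$ vertices give algebras $\B_i=\B(\kappa_i,b_i,l_i)$ with
$b_1=\lfloor a/2\rfloor$ and $l_1+l_2=2$, such that $\Delta_C\ne0$ in $\B=\B_1\otimes\B_2$.
Write $s_1,s_2\in\B$ for the two unpaired roots. Both $F$ and $F'$ are tame with respect to them, and
\[
D(T)=T^4+\delta\,T^2+s_1s_2(s_1+s_2)\,T,\qquad \delta=s_1^2+s_1s_2+s_2^2.
\]
If $a\ge6$, then $\deg p\ge6>\deg D$ and Proposition \ref{criterion} applies.

If $a=4$ or $5$, then $p=T^4+e_1T^2+e_2$. The coefficient of $T^2$ in the remainder of $\Delta_CD$ modulo $p$ is
$(e_1+\delta)\Delta_C$, so it suffices to show that this is non-zero. We use the fact that the coefficients of $F+F'$ annihilate $\Delta_C$.

Let $a=4$. Then $F=p$ and $F'=(T^2+e_1')(T+s_1)(T+s_2)$. So $s_1+s_2$ and $e_1+e_1'+s_1s_2$ annihilate $\Delta_C$, and
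$(e_1+\delta)\Delta_C=e_1'\Delta_C$. Apply $\int_\emptyset\otimes\int_{I^\vee}$ with $I=\{0,\kappa-5\}$.
By Lemma \ref{pairs}, the result counts the sets $S\supset I$ which consist of two red edges and for which $S\setminus I$ has sum $\kappa+3$.
There is exactly one, namely $\{0,\kappa-1,4,\kappa-5\}$.

Let $a=5$, so that $k\ge7$. Then $F=p\,(T+s_1)$ and $F'=p'\,(T+s_2)$. So $s_1+s_2$ annihilates $\Delta_C$, and
$(e_1+\delta)\Delta_C=(e_1+s_1^2)\Delta_C$. Apply $\int_{\{6\}}\otimes\int_{\{0\}^\vee}$.
Its value on $s_1^2\Delta_C$ is the value of $\int_{\{4\}}\otimes\int_{\{0\}^\vee}$ on $\Delta_C$, which is $1$ by the proof of
Lemma \ref{paths}.
On $e_1\Delta_C$, it counts the sets $S\supset\{0,6\}$ with $S\setminus\{0\}$ a union of two blue edges, together with a partition of
$S\setminus\{6\}$ into pairs of sums $\kappa-1$ and $\kappa-3$. The partner of $0$ is $\kappa-1$ or $\kappa-3$, and it determines the rest.
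There are exactly two solutions,
\[
\{0,\kappa-1,2,\kappa-5,6\}\quad\text{and}\quad\{0,\kappa-3,4,\kappa-5,6\}.
\]
The total is odd, as required.
\end{proof}

\begin{cor}\label{maximal}
Let $P$ be maximal. The diagonal of $G/P$ is representable if and only if
$G$ is of type $A$, or $G$ is of type $C_k$ and $G/P=\C P^{2k-1}$.
\end{cor}
\begin{proof}
The listed spaces are ordinary Grassmannians, so \cite{F} applies.
All others are excluded by Corollary \ref{nonAC} and Theorem \ref{main}.
\end{proof}

Lemma \ref{paths} can also be applied fibrewise in a tower of Grassmann bundles.

\begin{thm}\label{finite}
Suppose that some $a_j\ge2$ and that $X(a_1,\ldots,a_r;m)$ is not obstructed. Then
$r\ge2$, $m<2^{a-2}$, and $a_j<2^{2^{r+1}}$ for all $j$.
\end{thm}
\begin{proof}
We may assume that $a_1$ is the largest of the $a_j$. The first two assertions are Theorem \ref{main} and Proposition \ref{large} (1).

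For the third, we begin with an observation. Let $h$ be a monic polynomial over an $\F$-algebra $\B$, with a root $s\in\B$ and a monic even
divisor $E(T)=\tilde E(T^2)\ne1$. Put $\epsilon=(h/E)(s)$ and
\[
\tilde\B=\B[u]/\bigl(\tilde E(u),\ \epsilon\,(u+s^2)\bigr).
\]
Over $\tilde\B$, the even polynomial $E/(T^2+u)$ divides $h/(T+s)$. Moreover, $\B\to\tilde\B$ is injective.
To see this, send $x\in\B[u]/(\tilde E(u))$ to the coefficient of $u^{\deg\tilde E-1}$ in the reduced form of
\[
x\cdot\frac{\tilde E(u)+\tilde E(s^2)}{u+s^2}.
\]
This $\B$-linear map sends $1$ to $1$. It kills the multiples of $\epsilon(u+s^2)$, because $\epsilon\tilde E(s^2)=h(s)=0$.

For $j=0,\ldots,r$, we now construct finite-dimensional connected graded $\F$-algebras $\B_1$ and $\B_2$, homogeneous monic factorisations
\[
T^k=F_1\cdots F_j\,h\ \text{ over }\B_1,\qquad T^k=F_1'\cdots F_j'\,h'\ \text{ over }\B_2,
\]
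with $\deg F_i=\deg F_i'=a_i$, and homogeneous monic even divisors $E\mid h$ and $E'\mid h'$. They will satisfy:
\begin{enumerate}
\item each of $F_i,F_i'$ is an even polynomial times linear factors, and the two together have at most $2^i$ such linear factors;
\item $d=\deg(h/E)+\deg(h'/E')$ is at most $2^{j+1}$, and it is positive if $\deg h>0$;
\item $\prod_{i\le j}\Res\bigl(F_i,\,T^k/(F_1'\cdots F_i')\bigr)\ne0$ in $\B_1\otimes\B_2$.
\end{enumerate}
For $j=0$, take $\B_1=\B_2=\F$ and let $E,E'$ be powers of $T^2$ with $d=2$.

To pass from $j$ to $j+1$, apply Lemma \ref{paths} with $(k,\kappa_1,\kappa_2,a)$ replaced by $(\deg h,\deg E,\deg E',a_{j+1})$.
Adjoin to $\B_1$ a universal monic even divisor $p$ of $E$ of degree $2b_1$, and then $l_1$ successive roots $s_i$ of $h/p$.
Put $F_{j+1}=p\prod_i(T+s_i)$. Do the same for $\B_2$. Then (1) holds, as $l_1+l_2\le d$.
The new tensor product is free over the old one, which is a local ring.
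Modulo the maximal ideal of the old ring, it becomes the algebra in Lemma \ref{paths}, and
$\Res(F_{j+1},h'/F'_{j+1})$ becomes the non-zero class in that lemma.
So this resultant has a unit coordinate in any basis, and (3) persists.

It remains to choose the new even divisors. Start from the divisor $E/p$ of $h/p$, and apply the observation to the roots $s_i$ in turn,
doing nothing once the even divisor is $1$. Treat $\B_2$ in the same way.
These extensions are injective, so (3) is preserved. Each root raises $d$ by one unless the even divisor is already $1$, in which case it
lowers $d$ by one. Hence the new $d$ is at most $d+l_1+l_2\le2d$.
Also, either $d$ has not decreased, or one of the new even divisors is $1$. This proves (2).

For $j=r$ we obtain $C$-algebras $\B_1,\B_2$, and $\Delta_C\ne0$ in $\B_1\otimes\B_2$ by \eqref{deltaC}.
All $F_i$ and $F_i'$ are tame with respect to $l\le2^{r+1}-2$ elements, and $F_1$ has an even divisor of degree at least $a_1-2$.
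If $a_1\ge2^{2^{r+1}}$, this degree exceeds $2^l$, and Proposition \ref{criterion} shows that the manifold is obstructed.
\end{proof}

\begin{rem}
Representability of the diagonal passes from a manifold to any flag bundle of a complex vector bundle over it (\cite{KP}).
If some $a_j\ge2$, then $Sp(k)/(U(2)\times U(1)^{k-2})$ is a tower of such bundles over $X(a_1,\ldots,a_r;m)$.
The expected classification is therefore equivalent to the non-representability of the diagonal for this one family.
We have not settled this. The difficulty is that the exponents in Lemma \ref{split} have no symmetry among the factors $U(1)$,
so the corresponding roots cannot be paired.

Table \ref{summary} combines our results with those of \cite{F,K}.
Every case marked open has $r\ge2$ and satisfies the bounds of Theorem \ref{finite}.
\begin{table}[hbt]
\begin{tabular}{|l|c|c|}
\hline
$G/P$ & point & diagonal \\ \hline
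type $A$ & yes & yes \\
type $C$, all $a_j=1$ & yes & yes \\
type $C$, $r=1$ and $a\ge2$ & yes & no \\
type $C$, $r\ge2$ and some $a_j\ge2$ & yes & no, except for finitely many open cases for each $r$ \\
$Q_8$ (type $D_5$) & yes & no \\
all others & no & no \\ \hline
\end{tabular}
\caption{Representability in $G/P$}\label{summary}
\end{table}
\end{rem}

\end{document}
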